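\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bar\alpha}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\var}{Var}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
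\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}

\title{On the weak order of the Euler scheme\\ for singular SDEs with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak order of the Euler scheme for SDEs with additive fractional Brownian noise of any Hurst parameter $H\in(0,1)$ and a drift of H\"older--Besov regularity $\alpha>\frac12-\frac1{2H}$. Distributional drifts are truncated in frequency. If the test function has regularity $\beta\geq0$ and $\gamma=\alpha+\min\{\alpha,\beta\}<1$, the error is $O(n^{-(1-H+\gamma H)})$, and we prove a matching lower bound in dimension $d\geq2$. For bounded measurable drifts, the order in total variation is exactly $1-H$ in every dimension. When such a drift is a gradient and $H\leq1/2$, the order for Lipschitz test functions rises to one, up to logarithms.
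\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H35, 65C30, 60H50, 60G22.

\tableofcontents

\section{Introduction}

This paper concerns the numerical approximation of the law of the solution to
\begin{equation}\label{eq:SDE}
X_t=x_0+\int_0^t b(X_s)\,\dd s+B_t,\qquad t\in[0,1].
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion (fBm) of Hurst parameter $H\in(0,1)$, and $b$ belongs to a H\"older--Besov space $\cC^\alpha$ whose index may be zero or negative. The noise makes the equation solvable far below the Lipschitz class. Strong well-posedness holds for $\alpha>1-\frac1{2H}$, by the works of Nualart and Ouknine \cite{NO} and Catellier and Gubinelli \cite{CG}. Weak solutions exist for $\alpha>\frac12-\frac1{2H}$, as shown by Galeati and Gerencs\'er \cite{GG}, and Butkovsky and Mytnik \cite{BM} proved that they are unique in law when $H\leq1/2$.

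The Euler scheme with $n$ steps is given by $X^n_0=x_0$ and
\begin{equation}\label{eq:Euler}
X^n_{(j+1)/n}=X^n_{j/n}+\tfrac1n\, b_n(X^n_{j/n})+B_{(j+1)/n}-B_{j/n}.
\end{equation}
We take $b_n=b$ if $\alpha\geq0$. If $\alpha<0$, then $b_n$ is a smooth truncation of $b$ at frequency $n^H$, see Section~\ref{sec:notation}. The problem is to find the order of the weak error
\[
e_n(b,f):=\EE f(X^n_1)-\EE f(X_1).
\]
For Brownian noise and smooth data the order is one \cite{TT,BT}. For $H\neq1/2$ and irregular drift it has, to our knowledge, remained unknown. The two usual approaches both fall short:
\begin{itemize}
\item[a)] One can bound the weak error by the strong error, which is well understood thanks to the stochastic sewing lemma \cite{Le,BDG,GHR}. This discards the cancellations produced by the expectation, and it is confined to $\alpha>1-\frac1{2H}$.
\item[b)] One can exploit these cancellations through a Kolmogorov equation or through Malliavin calculus. The former relies on the Markov property, and the latter on derivatives of $b$.
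\end{itemize}

In related work, Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT} study the regularity of the law of $X_t$. They take expectations first, pair a rough function with a regular law by duality, and sew the resulting deterministic quantities. We estimate the terms of a series for the weak error in a similar spirit and obtain:
\begin{enumerate}[label=\roman*)]
\item an upper bound on $e_n$ for every $H\in(0,1)$, down to the threshold $\alpha=\frac12-\frac1{2H}$ (Theorem~\ref{thm:upper});
\item a lower bound of the same order (Theorem~\ref{thm:lower});
\item a higher order for gradient and for divergence-free drifts (Theorem~\ref{thm:structure}).
\end{enumerate}
Each of the next three subsections states one of these results, compares it with earlier work and outlines its proof.

\subsection{The weak order}

We write $\cC^0$ for the space of bounded Borel functions, $\cC^1$ for the bounded Lipschitz functions, and $\|\cdot\|_\alpha$ for the norm of $\cC^\alpha$. Solutions are understood as in Definition~\ref{def:solution}. In particular, every weak solution is allowed when $\alpha\geq0$.

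\begin{assumption}\label{ass}
The parameters satisfy
\[
H\in(0,1),\qquad \frac12-\frac1{2H}<\alpha<1,\qquad \beta\in[0,1],\qquad \gamma:=\alpha+(\alpha\wedge\beta)<1 .
\]
We set $\rho:=1-H+\gamma H\in(0,1)$.
\end{assumption}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass} hold and let $M>0$. There is a constant $C$ such that, for all $x_0\in\R^d$, all $b$ with $\|b\|_\alpha\leq M$, every solution $X$ to \eqref{eq:SDE} and all $f\in\cC^\beta$,
\[
|e_n(b,f)|\leq C\,\|f\|_\beta\; n^{-\rho},\qquad n\geq1 .
\]
\end{theorem}

The order in total variation is therefore $1-H+\alpha H$ for $\alpha\geq0$, and $1-H+2\alpha H$ for $\alpha<0$. For Lipschitz test functions it is $1-H+2\alpha H$ for all $\alpha<1/2$. When $\gamma\geq1$, lowering $\alpha$ gives every order below one.

For $H\neq1/2$, the best bounds we know of are the following.
\begin{itemize}
\item For $\alpha\geq0$ with $\alpha>1-\frac1{2H}$, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtain every strong order below $(\frac12+\alpha H)\wedge1$. The number $1-H+2\alpha H$ exceeds $\frac12+\alpha H$ by $H(\alpha-1+\frac1{2H})>0$. For bounded drift and $H<1/2$, the order improves from $1/2$ to $1-H$.
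\item For $1-\frac1{2H}<\alpha<0$, Gouden\`ege, Haress and Richard \cite{GHR} obtain every strong order below $\frac1{2(1-\alpha)}$, with a different mollification of $b$. This is again strictly less than $1-H+2\alpha H$.
\item For bounded drift and $H<(\sqrt5+1)/4$, the recent preprint \cite{W26} proves weak uniqueness and the rate $(2H+1-4H^2)/4$. That bound is on a Wasserstein distance between the laws of the processes, whereas we work at a fixed time. There Theorem~\ref{thm:upper} gives the larger order $1-H$, in total variation and for all $H<1$.
\end{itemize}
For $H=1/2$ we recover the order $1/2$ of Bencheikh and Jourdain \cite{BJ} for bounded drift, and the order $(1+\alpha)/2$ found for H\"older drift by Holland \cite{Holland} and by Fitoussi and Menozzi \cite{FM}. Distributional drifts with Markovian noise are treated in \cite{FIM}.

The exponent is consistent with \cite[Lemma 4.8]{AGRT}, where $\EE\int g(X_r)\,\dd r$ is estimated by deterministic sewing. With the formal choice $g=b$, the sewing defect on an interval of length $h$ has size $h^{2-H+2\alpha H}$, and $n$ such defects add up to $n^{-(1-H+2\alpha H)}$. That lemma concerns a single additive functional, while the weak error also involves the effect of each error on the later path. We expand the law of the scheme in powers of $b$, and apply to every term three multi-time arguments that have analogues in \cite{AGRT}:
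\begin{itemize}
\item deterministic sewing, with the relevant times kept at least one step apart (Lemma~\ref{lem:sewing}, compare \cite[Lemma 2.7]{AGRT});
\item local nondeterminism of a pinned path, which smooths distributional drifts (inequality \eqref{eq:LND2}, compare \cite[Corollary 6.4]{AGRT});
\item the addition of regularities when a rough function is convolved with a law, which makes $\alpha$ count twice (Lemma~\ref{lem:duality}, compare \cite[Section 5]{AGRT}).
\end{itemize}
Termwise comparison of series for Euler schemes goes back to the parametrix method of Konakov and Mammen \cite{KM} in the Markovian case. Moving all derivatives onto a joint Gaussian density is an idea of Davie \cite{Davie}, used for fBm in \cite{BNP}. To sum our series for every $H$, we track how the constant of local nondeterminism depends on the number of points.

\subsection{Optimality}

\begin{theorem}\label{thm:lower}
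Let Assumption~\ref{ass} hold, and suppose that $\beta\leq\alpha$ or $d\geq2$.
\begin{enumerate}[label=(\alph*)]
\item For every $M>0$,
\[
\liminf_{n\to\infty}\ n^{\rho}\,\sup\big\{|e_n(b,f)|:\ \|b\|_\alpha\leq M,\ \|f\|_\beta\leq1\big\}>0 .
\]
\item For every positive sequence $\eps_n\to0$, the pairs $(b,f)$ with $e_n(b,f)=O(\eps_nn^{-\rho})$ form a meagre subset of $\cC^\alpha\times\cC^\beta$.
\end{enumerate}
\end{theorem}

The worst-case error is thus comparable to $n^{-\rho}$, with no logarithmic loss, and a generic fixed pair does not converge at any faster prescribed rate. For $\beta>\alpha$ the proof uses one fixed smooth test function, so further smoothness of $f$ does not help. The mechanism is a resonance between two components of $b$ at frequency $n^H$. It creates an effective drift of size $n^{-\rho}$, which the scheme computes incorrectly. We check this on a single Taylor coefficient in $b$ and conclude by analyticity.

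\subsection{Gradient and divergence-free drifts}

The resonance cancels for two natural classes of drifts.

\begin{theorem}\label{thm:structure}
Let $H\in(0,1)$ and $M>0$. There is a constant $C$ such that the following holds for all Borel $b$ with $\|b\|_0\leq M$, every solution to \eqref{eq:SDE} and all $n\geq2$.
\begin{enumerate}[label=(\alph*)]
\item If $\partial_rb^s=\partial_sb^r$ in the sense of distributions for all $1\leq r,s\leq d$, then
\[
|e_n(b,f)|\leq C\,\|f\|_1\; n^{-\min\{1,\,2-2H\}}\log^2n,\qquad f\in\cC^1.
\]
\item If $\operatorname{div}b=0$, the same bound holds for $f\in\cC^0$, with $\|f\|_0$ in place of $\|f\|_1$.
\end{enumerate}
\end{theorem}

Part (a) covers gradients of Lipschitz potentials, and hence all bounded measurable drifts on the line. It shows that the condition $d\geq2$ cannot be dropped from Theorem~\ref{thm:lower}. It appears to be new even for Brownian motion. In that case, order one up to logarithms is proved in \cite{BJ}, in total variation, under an integrability condition on $\operatorname{div}b$. That result contains (b) for $H=1/2$ and covers drifts of bounded variation on the line. We do not claim that Theorem~\ref{thm:structure} is sharp, and we do not determine the exact order when $d=1$ and $\beta>\alpha$.

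\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the Gaussian estimates and the sewing lemma. Section~\ref{sec:expansion} expands the law of the scheme and bounds each term. Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:structure} are proved in Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:structure}. The lemmas of Section~\ref{sec:prelim} are proved in Appendices~\ref{app:fbm} and~\ref{app:sewing}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}\label{sec:notation}

\paragraph{Constants.}
The letters $c,C$ denote positive constants depending only on $H,d,\alpha,\beta,M$ and the cutoff $\psi$ below, and $U\lesssim V$ means $U\leq CV$. We set $\gamma^+=\max\{\gamma,0\}$ and
\[
\ba=\max\{-\alpha,0\},\quad \kappa=\max\{\tfrac12-H,0\},\quad a=H(1+2\ba),\quad \chi=\kappa+H(1+\ba),\quad \vartheta=H\wedge(1-H).
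\]
Assumption~\ref{ass} gives $H\ba<(1-H)/2$. Therefore
\begin{equation}\label{eq:param}
a<1,\qquad \chi<1,\qquad \rho=1-a+H\gamma^+ .
\end{equation}

\paragraph{Function spaces.}
The norm of $\cC^0$ is the supremum norm. For $\alpha\in(0,1]$, the norm of $\cC^\alpha$ is the sum of the supremum norm and the H\"older seminorm. These norms are submultiplicative. For $\alpha<0$, $\cC^\alpha$ is the Besov space $\mathcal B^\alpha_{\infty,\infty}$. Let $G_t$ be convolution with the Gaussian density of covariance $t\,\mathrm{I}_d$. Then
\begin{equation}\label{eq:heat}
\|G_tg\|_0\lesssim t^{\alpha/2}\|g\|_\alpha,\qquad \alpha\leq0,\ t\in(0,1].
\end{equation}
Fix a real even function $\psi\in C_c^\infty(\R^d)$ equal to $1$ on the closed unit ball. For $\alpha<0$, the drift in \eqref{eq:Euler} is defined by $\widehat{b_n}=\psi(n^{-H}\cdot)\,\hat b$. It satisfies
\begin{equation}\label{eq:cutoff}
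\|b_n\|_\alpha\lesssim\|b\|_\alpha,\qquad \|b_n\|_0\lesssim n^{H\ba}\|b\|_\alpha,\qquad \|b_{2n}-b_n\|_{\alpha-1/H}\lesssim n^{-1}\|b\|_\alpha .
\end{equation}
These are standard Littlewood--Paley estimates, see \cite[Chapter 2]{BCD}. For $\alpha\geq0$, \eqref{eq:cutoff} is trivial.

\paragraph{Solution concepts.}
Recall that $B$ is a Volterra transform of a Brownian motion which generates the same filtration \cite{NO}. It is an $(\cF_t)$-fBm if this Brownian motion is an $(\cF_t)$-Brownian motion. For $v\in C_b^\infty$, let $X^v$ be the classical solution to \eqref{eq:SDE} with drift $v$.

\begin{definition}\label{def:solution}
If $\alpha\geq0$, a solution is an adapted process satisfying \eqref{eq:SDE} on some filtered probability space carrying an $(\cF_t)$-fBm. If $\alpha<0$, a solution is a limit in law of processes $X^{v^j}$, where $(v^j)\subset C_b^\infty$ is bounded in $\cC^\alpha$ and converges to $b$ in $\cC^{\alpha'}$ for all $\alpha'<\alpha$.
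\end{definition}

Solutions exist whenever $\alpha>\frac12-\frac1{2H}$, see \cite[Section 8]{GG} and \cite{BLM}. For $\alpha<0$ and $H\leq1/2$, they coincide with the unique weak solution of \cite{BM}. We use no uniqueness theorem.

\paragraph{Time configurations.}
Throughout, $K=k+1$. Times $t_0<\dots<t_{k+1}$ are described by their $K$ gaps
\[
\tau_j=t_{j+1}-t_j,\qquad \sigma_j:=\tau_j^H,\qquad 0\leq j\leq k .
\]
Let $\cT_k=\{\tau\in(0,1]^K:\sum_j\tau_j=1\}$, which corresponds to $t_0=0$ and $t_{k+1}=1$. Let $\cT_{n,k}$ be the set of $\tau\in\cT_k$ whose entries are multiples of $1/n$. It is empty if $K>n$. For a function $J$ on $\cT_k$, put
\[
\av{J}_n:=n^{-k}\sum_{\tau\in\cT_{n,k}}J(\tau).
\]
Fixed powers of $K$ will be absorbed into $C^K$ without comment.

\subsection{Local nondeterminism with many points}

Let $\xi_j=B^1_{t_{j+1}}-B^1_{t_j}$ and $\Sigma_{jl}=\EE[\xi_j\xi_l]$. The matrix $\Sigma$ is a smooth function of $\tau\in(0,\infty)^K$. For fixed $k$ the next lemma is classical \cite{Pitt}. What matters here is the dependence on $k$. For $H<1/2$, its first part is a form of an inequality of M\'emin, Mishura and Valkeila \cite{MMV}.

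\begin{lemma}\label{lem:LND}
For all $0\leq t_0<\dots<t_{k+1}$ and $A\in\R^K$,
\begin{align}
\var\Big(\sum_{j=0}^kA_j\xi_j\,\Big|\,\cF_{t_0}\Big)&\geq c\,K^{-2\kappa}\sum_{j=0}^kA_j^2\sigma_j^2,\label{eq:LND1}\\
\var\Big(\sum_{j=0}^kA_j\xi_j\Big)&\geq c\sum_{j=1}^k(A_j-A_{j-1})^2(\sigma_{j-1}\wedge\sigma_j)^2.\label{eq:LND2}
\end{align}
\end{lemma}

Part (b) of the following lemma is only needed for Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:cov}
\begin{enumerate}[label=(\alph*)]
\item For all $i,j,l$, we have $\tau_i|\partial_{\tau_i}\Sigma_{jl}|\leq2|\Sigma_{jl}|\leq2\sigma_j\sigma_l$.
\item Let $1\leq i\leq k-1$ and suppose that $\eps:=\tau_i/(\tau_{i-1}\wedge\tau_{i+1})\leq1$. Then
\[
|\Sigma_{ij}|\lesssim\eps^\vartheta\sigma_i\sigma_j\quad\text{for }j\neq i,\qquad
\tau_i|\partial_{\tau_i}\Sigma_{jl}|\lesssim\eps^\vartheta\sigma_j\sigma_l\quad\text{for }(j,l)\neq(i,i).
\]
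\end{enumerate}
\end{lemma}

\subsection{Deterministic sewing on simplices}

Sewing consists in bounding the effect of one dyadic refinement and summing over the refinements. The next lemma is the refinement step for a function of $k$ times which may blow up when two of them meet.

\begin{lemma}\label{lem:sewing}
Let $k\geq1$, $D\geq1$, and let $J\in C^1((0,\infty)^K;\mathbb C)$ satisfy
\[
|J|+\tau_i|\partial_{\tau_i}J|\leq w_i\quad\text{on }\cT_k,\qquad 0\leq i\leq k.
\]
Assume that $w_i(\tau')\leq Dw_i(\tau)$ whenever all the ratios $\tau_j'/\tau_j$ lie in $[1/2,2]$. Then
\[
\big|\av{J}_{2n}-\av{J}_n\big|\leq\frac{2D}{n}\sum_{i=0}^k\Big(\av{w_i/\tau_i}_n+\av{w_i/\tau_i}_{2n}\Big).
\]
\end{lemma}

Our bounds will be expressed through the weight
\[
W(\tau):=K^{\chi K}\prod_{j=0}^ku_j^{-a},\qquad u_j:=1\wedge K\tau_j .
\]
It satisfies the doubling condition of Lemma~\ref{lem:sewing} with $D=2^K$. Let $\phi_n(\theta)=n^{-1}\sum_{j=1}^n(j/n)^{-\theta}$. This is of order $1$, $\log(2n)$ or $n^{\theta-1}$ according as $\theta<1$, $\theta=1$ or $\theta>1$.

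\begin{lemma}\label{lem:sum}
For $k\geq1$, distinct indices $i,l$ and $r,s\in[0,1]$,
\[
\av{W\tau_i^{-r}\tau_l^{-s}}_n\leq C^KK^{-(1-\chi)K}\,\phi_n(a+r)\,\phi_n(a+s).
\]
If $r=s=0$ and the constraint $\sum_j\tau_j=1$ is replaced by $\sum_j\tau_j=L\in(0,1]$, the bound holds with an additional factor $L^{-a}$.
\end{lemma}

Since $\chi<1$, these bounds remain summable in $k$ after multiplication by any exponential.

\section{Expansion of the law and duality estimates}\label{sec:expansion}

Let $p_\tau$ be the density of $(B_{t_{j+1}}-B_{t_j})_{0\leq j\leq k}$. For $z=(z_0,\dots,z_k)\in(\R^d)^K$, we write $\nabla_j$ for the gradient in $z_j$ and set
\[
x_j=x_0+z_0+\dots+z_{j-1},\qquad 1\leq j\leq k+1 .
\]
For $m\in\{1,2,\dots\}^k$, define
\begin{equation}\label{eq:Jm}
J^m(\tau):=\int f(x_{k+1})\prod_{j=1}^k\big(-b_n(x_j)\cdot\nabla_j\big)^{m_j}\,p_\tau(z)\,\dd z ,
\end{equation}
where \emph{all derivatives act on $p_\tau$ only}. For $m=(1,\dots,1)$ we write $J_k$, or $J_k(\cdot\,;b_n)$ to display the drift. With $|m|=\sum_jm_j$ and $m!=\prod_jm_j!$, let
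\begin{equation}\label{eq:U}
U_n(b,f):=\sum_{k=0}^{n-1}\ \sum_{m\in\{1,2,\dots\}^k}\frac{n^{k-|m|}}{m!}\av{J^m}_n .
\end{equation}
The term $k=0$ is $\EE f(x_0+B_1)$. These definitions make sense for complex-valued $b$, which we allow in view of Section~\ref{sec:lower}. The two results of this section are the following.

\begin{proposition}\label{prop:expansion}
For each $n$, the series \eqref{eq:U} converges absolutely, uniformly for $(b,f)$ in bounded sets. For real $b$ we have $U_n(b,f)=\EE f(Y_1)$, where $Y$ is the scheme \eqref{eq:Euler} with the drift omitted in the first step.
\end{proposition}

\begin{proposition}\label{prop:terms}
Let Assumption~\ref{ass} hold, $\|b\|_\alpha\leq M$, $\|f\|_\beta\leq1$ and $k\geq1$. On $\cT_k$ we have
\begin{align}
|J_k|+\tau_i|\partial_{\tau_i}J_k|&\leq C^K\,W\,\tau_i^{H\gamma^+},\qquad 0\leq i\leq k,\label{eq:T1}\\
|J_k(\cdot\,;b_{2n})-J_k(\cdot\,;b_n)|&\leq C^K\,W\,n^{-1}\sum_{i=0}^k\tau_i^{H\gamma^+-1}.\label{eq:T2}
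\end{align}
On $\cT_{n,k}$ we have
\begin{align}
\frac{n^{k-|m|}}{m!}|J^m|&\leq\frac{C^{|m|}}{\sqrt{m!}}\,W\,n^{2H\ba-1}\tau_i^{H\gamma^+-H}\qquad\text{if }m_i\geq2,\label{eq:T3}\\
\frac{n^{k-|m|}}{m!}|\nabla_{x_0}J^m|&\leq\frac{C^{|m|}}{\sqrt{m!}}\,W\qquad\text{for all }m.\label{eq:T4}
\end{align}
\end{proposition}

Both rest on general estimates for pairings of rough functions with densities. For a multi-index $\nu=(\nu_0,\dots,\nu_k)$ with $\nu_j\in\{0,1,\dots\}^d$, set
\[
\cN_\nu:=\prod_{j=0}^k\sqrt{|\nu_j|!}\,\big(C_0K^\kappa\sigma_j^{-1}\big)^{|\nu_j|},
\]
where $C_0\geq1$ is a sufficiently large constant.

\begin{lemma}\label{lem:gauss}
\begin{enumerate}[label=(\alph*)]
\item Let $p$ be a Gaussian density on $(\R^d)^K$, with any mean, whose covariance dominates $cK^{-2\kappa}\operatorname{diag}(\sigma_j^2\mathrm{I}_d)$. Then $\|\partial^\nu p\|_{L^1}\leq\cN_\nu$.
\item For $\tau\in\cT_k$ and bounded Borel functions $g_1,\dots,g_{k+1}$,
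\[
\Big|\int\prod_{j=1}^{k+1}g_j(x_j)\,\partial^\nu p_\tau(z)\,\dd z\Big|\leq\cN_\nu\,\|g_{k+1}\|_0\prod_{j=1}^k\big\|G_{c(\sigma_{j-1}\wedge\sigma_j)^2}\,g_j\big\|_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The density $p$ is the convolution of a probability measure with the Gaussian density of the stated diagonal covariance. The $r$-th derivative of a one-dimensional Gaussian density of variance $s^2$ has $L^1$-norm at most $\sqrt{r!}\,s^{-r}$, because the $r$-th Hermite polynomial has Gaussian $L^2$-norm $\sqrt{r!}$. The claim follows by taking products.

(b) Average \eqref{eq:LND1} and \eqref{eq:LND2}. This shows that $p_\tau$ is the law of a sum $Z^1+Z^2+Z^3$ of independent Gaussian vectors, where $Z^1$ has a diagonal covariance as in (a) and $Z^2_j=\eta_{j+1}-\eta_j$. Here $\eta_0=\eta_{k+1}=0$, and $\eta_1,\dots,\eta_k$ are independent, centred, with covariances $c(\sigma_{j-1}\wedge\sigma_j)^2\mathrm{I}_d$. Adding $Z^2$ to $z$ adds $\eta_j$ to $x_j$. Averaging over $Z^2$ thus applies the stated heat operator to each $g_j$. It remains to put $\partial^\nu$ on the density of $Z^1$ and to use (a).
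\end{proof}

The next lemma says that the regularities of the factors before and after a gap add up.

\begin{lemma}\label{lem:duality}
Let $\alpha_1,\alpha_2\geq0$ with $\alpha_1+\alpha_2<1$, let $1\leq i\leq k$ and $\sigma_0,\sigma_i\in(0,1]$. Let $q$ be a Schwartz function on $(\R^d)^K$ with
\[
\|q\|_{L^1}+\sigma_0\|\nabla_0q\|_{L^1}+\sigma_i\|\nabla_iq\|_{L^1}\leq N .
\]
Then, with a constant depending only on $d,\alpha_1,\alpha_2$,
\[
\Big|\int\prod_{j=1}^{k+1}g_j(x_j)\,\nabla_iq\,\dd z\Big|\lesssim N\sigma_0^{-1}\sigma_i^{\alpha_1+\alpha_2-1}\prod_{j\leq i}\|g_j\|_{\alpha_1}\prod_{j>i}\|g_j\|_{\alpha_2}.
\]
\end{lemma}

\begin{proof}
Normalize the norms of the $g_j$ to one. Put $\Phi=\prod_{j\leq i}g_j(x_j)$ and $\Psi=\prod_{j>i}g_j(x_j)$. The function $\Phi$ does not depend on $z_i$, and $\Psi$ depends on $(z_0,z_i)$ only through $z_0+z_i$. For any pair with these two properties,
\[
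T(\Phi,\Psi):=\int\Phi\Psi\,\nabla_iq=-\int\Phi\,(\nabla_0\Psi)\,q=\int\Psi\,\nabla_0(\Phi q).
\]
Each of the last two formulas holds as soon as the function being differentiated is Lipschitz in $z_0$. Hence
\begin{equation}\label{eq:three}
|T(\Phi,\Psi)|\leq N\min\Big\{\sigma_i^{-1}\|\Phi\|_0\|\Psi\|_0,\ \ \|\Phi\|_0\|\nabla_0\Psi\|_0,\ \ \big(\|\nabla_0\Phi\|_0+\sigma_0^{-1}\|\Phi\|_0\big)\|\Psi\|_0\Big\}.
\end{equation}
Let $\Phi^\eps,\Psi^\eps$ be mollifications in the variable $z_0$ at scale $\eps\leq2$. They retain the two properties. As a function of $z_0$, $\Phi$ has $\cC^{\alpha_1}$-norm at most one, so $\|\Phi-\Phi^\eps\|_0\lesssim\eps^{\alpha_1}$ and $\|\nabla_0\Phi^\eps\|_0\lesssim\eps^{\alpha_1-1}$. The same holds for $\Psi$ with $\alpha_2$. For $\eps=\sigma_i$, write
\[
T(\Phi,\Psi)-T(\Phi^\eps,\Psi^\eps)=T(\Phi-\Phi^\eps,\Psi-\Psi^\eps)+T(\Phi-\Phi^\eps,\Psi^\eps)+T(\Phi^\eps,\Psi-\Psi^\eps).
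\]
The three bounds in \eqref{eq:three}, used in this order, show that this is $O(N\sigma_0^{-1}\eps^{\alpha_1+\alpha_2-1})$. For any $\eps\leq1$, the last two bounds give the same estimate for
\[
T(\Phi^\eps,\Psi^\eps)-T(\Phi^{2\eps},\Psi^{2\eps})=T(\Phi^\eps-\Phi^{2\eps},\Psi^\eps)+T(\Phi^{2\eps},\Psi^\eps-\Psi^{2\eps}).
\]
We sum this geometric series over $\eps=2^l\sigma_i\leq1$, $l\geq0$. The remaining term $T(\Phi^\eps,\Psi^\eps)$, with $\eps\in(1,2]$, is $O(N)$ by the second bound in \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
By Lemma~\ref{lem:gauss}(a), $|J^m|\leq\|f\|_0(C_n\|b_n\|_0)^{|m|}\sqrt{m!}$ on $\cT_{n,k}$, where $C_n$ depends on $n$. This gives the convergence.

Let $P$ be the density of the $n$ increments of $B$ on the grid. By successive translations in $z_{n-1},\dots,z_1$, the increments of $Y$ have the density
\[
P\big(z_0,\ z_1-\tfrac1nb_n(x_1),\ \dots,\ z_{n-1}-\tfrac1nb_n(x_{n-1})\big)
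=\sum_{m_1,\dots,m_{n-1}\geq0}\ \prod_{j=1}^{n-1}\frac{\big(-\frac1nb_n(x_j)\cdot\nabla_j\big)^{m_j}}{m_j!}\,P(z).
\]
The right-hand side is the Taylor series of the entire function $P$. It converges in $L^1$ by Lemma~\ref{lem:gauss}(a), so we may integrate it against $f(x_n)$ term by term.

Consider a term in which $m_j\geq1$ exactly for $j\in\{j_1<\dots<j_k\}$, and put $j_0=0$, $j_{k+1}=n$. The factors $b_n$ and $f$ depend only on the block sums $\sum_{j_l\leq j<j_{l+1}}z_j$, $0\leq l\leq k$. The map to these sums pushes $P$ forward to $p_\tau$, where $\tau_l=(j_{l+1}-j_l)/n$, and it turns $\nabla_{j_l}$ into $\nabla_l$. The term therefore equals $n^{-|m|}J^m(\tau)/m!$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terms}]
Writing out the scalar products, $J^m$ is a sum of $d^{|m|}$ integrals as in Lemma~\ref{lem:gauss}(b). In each of them $\nu_0=0$, $|\nu_j|=m_j$, $g_{k+1}=f$, and $g_j$ is a product of $m_j$ components of $-b_n$. In Steps 1--3 we prove the bounds with $\gamma^+$ replaced by $0$.

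\emph{Step 1: simple factors.} We have $\tau_j\geq u_j/K$. So the first derivative in $z_j$ contributes at most $CK^{\kappa+H}u_j^{-H}$ to the bound of Lemma~\ref{lem:gauss}(b). If $m_j=1$, then by \eqref{eq:heat} and \eqref{eq:cutoff} the factor $g_j$ contributes at most
\begin{equation}\label{eq:simple}
C(\sigma_{j-1}\wedge\sigma_j)^{-\ba}\leq CK^{H\ba}(u_{j-1}u_j)^{-H\ba}.
\end{equation}
Multiplying over $1\leq j\leq k$ gives
\begin{equation}\label{eq:crude}
|J_k|\leq C^K\,W\,u_0^H .
\end{equation}
The spare factor $u_0^H$ appears because there is no derivative in $z_0$.

The left-hand side of \eqref{eq:T2} vanishes if $\alpha\geq0$. If $\alpha<0$, we change the $k$ drifts one at a time. By \eqref{eq:heat} and \eqref{eq:cutoff}, a factor $b_{2n}-b_n$ at position $j$ contributes \eqref{eq:simple} multiplied by $Cn^{-1}(\tau_{j-1}\wedge\tau_j)^{-1}$. This proves \eqref{eq:T2}.

\emph{Step 2: multiple factors.} On $\cT_{n,k}$ we have $K\leq n$ and $\tau_j\geq1/n$. Let $m_j\geq2$. The factor $g_j$, the other $m_j-1$ derivatives in $z_j$ and the coefficient $n^{1-m_j}/m_j!$ together contribute at most $C^{m_j}/\sqrt{m_j!}$ times
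\begin{equation}\label{eq:multiple}
n^{H\ba}\big(K^\kappa n^{H\ba-1}\tau_j^{-H}\big)^{m_j-1}\ \leq\ K^\kappa n^{2H\ba-1}\tau_j^{-H}\ \leq\ K^{H\ba}.
\end{equation}
The first inequality holds because the bracket is at most $n^{\chi-1}\leq1$. The second holds because $K^\kappa n^{a-1}\leq K^{\kappa+a-1}$ and $\kappa+a-1=\chi-1+H\ba$. The last expression in \eqref{eq:multiple} is no larger than the right-hand side of \eqref{eq:simple}. We use the middle expression for $j=i$ and the last one for all other multiple factors. This gives \eqref{eq:T3}, again with the spare factor $u_0^H$.

Differentiating in $x_0$ amounts to applying $-\nabla_0$ to $p_\tau$. This costs $CK^{\kappa+H}u_0^{-H}$, which the spare factor absorbs. Using the last expression in \eqref{eq:multiple} for all multiple factors, we obtain \eqref{eq:T4}.

\emph{Step 3: time derivatives.} Differentiating a Gaussian density with respect to its covariance gives
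\begin{equation}\label{eq:dtau}
\tau_i\partial_{\tau_i}p_\tau=\frac12\sum_{j,l=0}^k\big(\tau_i\partial_{\tau_i}\Sigma_{jl}\big)\,\nabla_j\cdot\nabla_l\,p_\tau .
\end{equation}
By Lemma~\ref{lem:cov}(a), the coefficients are at most $\sigma_j\sigma_l$. The two additional derivatives multiply $\cN_\nu$ by at most $CK^{2\kappa}/(\sigma_j\sigma_l)$. Hence \eqref{eq:crude} also holds for $\tau_i\partial_{\tau_i}J_k$.

\emph{Step 4: the gain $\tau_i^{H\gamma}$.} Suppose that $\gamma>0$, so that $\alpha>0$ and $\ba=0$. For $i=0$, \eqref{eq:T1} follows from $u_0^H\leq K^H\tau_0^{H\gamma}$. Let $i\geq1$. Each of the integrals above contains a derivative in $z_i$. We may thus write $\partial^\nu p_\tau$ as a component of $\nabla_iq$, where $q$ is a derivative of $p_\tau$ of one order less. Since $|\nu_0|\leq2$, Lemma~\ref{lem:gauss}(a) shows that $q$ satisfies the hypothesis of Lemma~\ref{lem:duality} with $N=C\sigma_i\cN_\nu$.

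Apply that lemma with $\alpha_1=\alpha$ and $\alpha_2=\alpha\wedge\beta$. The H\"older norms of $g_j$ are at most $C^{m_j}$, so the previous bounds get multiplied by $C^{|m|}\sigma_0^{-1}\sigma_i^\gamma$. As $\sigma_0^{-1}u_0^H\leq K^H$, this proves \eqref{eq:T1} and \eqref{eq:T3}.
\end{proof}

\section{Upper bounds on the weak error}\label{sec:upper}

We prove the following refinement of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:precise}
Let Assumption~\ref{ass} hold, $\|b\|_\alpha\leq M$ and $\|f\|_\beta\leq1$.
\begin{enumerate}[label=(\alph*)]
\item For real or complex $b$, we have $|U_{2n}(b,f)-U_n(b,f)|\lesssim n^{-\rho}$.
\item For real $b$, we have $|\EE f(X^n_1)-U_n(b,f)|\lesssim n^{H\ba-1}$.
\item For real $b$ and every solution $X$, we have $U_n(b,f)\to\EE f(X_1)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:upper} follows by summing over dyadic refinements. Indeed, (a) gives
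\begin{equation}\label{eq:D}
\cD_n(b,f):=\sum_{l\geq0}\big(U_{2^ln}(b,f)-U_{2^{l+1}n}(b,f)\big)=O(n^{-\rho}).
\end{equation}
Since $1-H\ba>\rho$, parts (b) and (c) give, for real $b$ and uniformly on bounded sets,
\begin{equation}\label{eq:eD}
e_n(b,f)=\cD_n(b,f)+O(n^{H\ba-1})=\cD_n(b,f)+o(n^{-\rho}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
(a) Write
\begin{equation}\label{eq:split}
U_n(b,f)=\EE f(x_0+B_1)+\sum_{k\geq1}\av{J_k(\cdot\,;b_n)}_n+R_n ,
\end{equation}
where $R_n$ collects the terms in which some $m_i\geq2$. On $\cT_{n,k}$ we have $n^{2H\ba-1}\tau_i^{H\gamma^+-H}\leq n^{-\rho}$, by \eqref{eq:param}. Moreover $\sum_mC^{|m|}/\sqrt{m!}$ grows at most exponentially in $k$. Hence \eqref{eq:T3} and Lemma~\ref{lem:sum} yield $|R_n|+|R_{2n}|\lesssim n^{-\rho}$.

For the main terms, we apply Lemma~\ref{lem:sewing} to $J_k(\cdot\,;b_n)$, with $w_i$ the right-hand side of \eqref{eq:T1}. Then we change the drift by means of \eqref{eq:T2}. With Lemma~\ref{lem:sum}, this gives
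\begin{align*}
\big|\av{J_k(\cdot\,;b_{2n})}_{2n}-\av{J_k(\cdot\,;b_n)}_n\big|
&\leq\frac{C^K}n\sum_{i=0}^k\Big(\av{W\tau_i^{H\gamma^+-1}}_n+\av{W\tau_i^{H\gamma^+-1}}_{2n}\Big)\\
&\leq C^KK^{-(1-\chi)K}\,n^{-1}\big(\phi_n(2-\rho)+\phi_{2n}(2-\rho)\big).
\end{align*}
Since $\rho<1$, we have $n^{-1}\phi_n(2-\rho)\lesssim n^{-\rho}$. Summing over $k$ proves (a).

(b) By \eqref{eq:T4} and Lemma~\ref{lem:sum}, $U_n(b,f)$ is a Lipschitz function of $x_0$, uniformly in $n$. By Proposition~\ref{prop:expansion}, $\EE f(X^n_1)$ is its value at the point $x_0+\frac1nb_n(x_0)$. We conclude by \eqref{eq:cutoff}.

(c) Let $\rho_0>0$ be the exponent associated with the pair $(\alpha\wedge0,0)$. We show that
\begin{equation}\label{eq:TV}
|U_n(b,f)-\EE f(X_1)|\leq C'\|f\|_0\,n^{-\rho_0},
\end{equation}
with $C'$ independent of $n$ and $f$. Both terms on the left are integrals of $f$ against probability measures. It therefore suffices to consider Lipschitz $f$ with $\|f\|_0\leq1$.

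For $v\in C_b^\infty$, Gr\"onwall's lemma gives $U_n(v,f)\to\EE f(X_1^v)$. By (a), \eqref{eq:TV} then holds for $v$, with $C'$ controlled by $\|v\|_{\alpha\wedge0}$. If $\alpha<0$, let $v^j$ be the sequence in Definition~\ref{def:solution}. Its truncations $v^j_n$ converge uniformly to $b_n$. If $\alpha\geq0$, let $v^j=G_{1/j}b$, which converges to $b$ boundedly and almost everywhere. In both cases $U_n(v^j,f)\to U_n(b,f)$ as $j\to\infty$, by dominated convergence in \eqref{eq:Jm} and \eqref{eq:U}. It remains to see that $\EE f(X^{v^j}_1)\to\EE f(X_1)$. For $\alpha<0$ this holds by definition.

Let $\alpha\geq0$. We claim that, for all $v\in C_b^\infty$ with $\|v\|_0\leq M$,
\begin{equation}\label{eq:stab}
|\EE f(X_1)-\EE f(X^v_1)|\lesssim\int_0^1(1-r)^{-H}\,\EE|b(X_r)-v(X_r)|\,\dd r .
\end{equation}
Fix a grid time $s<1$. Let $Y^{s,y}$ be the scheme with drift $v$, started from $y$ at time $s$, with the drift omitted in its first step. Given $\cF_s$, the later increments of $B$ are Gaussian, and by \eqref{eq:LND1} their densities satisfy Lemma~\ref{lem:gauss}(a). For bounded drift, this is the only property used in the proofs of Proposition~\ref{prop:expansion} and of \eqref{eq:T4}. The last part of Lemma~\ref{lem:sum}, with $a=H$ and $L=1-s$, then shows that
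\[
y\mapsto\EE[f(Y_1^{s,y})\,|\,\cF_s]\quad\text{is Lipschitz with the deterministic constant }C(1-s)^{-H}.
\]
Restoring the drift in the first step replaces $y$ by $y+v(y)/n$. For large $n$, this at most doubles the constant.

Let $X^{[s]}$ follow $X$ up to time $s$, and the Euler scheme with drift $v$ afterwards. At time $s'=s+1/n$, the positions of $X^{[s']}$ and $X^{[s]}$ are $\cF_{s'}$-measurable and differ by $\int_s^{s'}(b(X_r)-v(X_s))\,\dd r$. If $s'<1$, then $1-r\leq2(1-s')$ on $[s,s']$, and therefore
\[
\big|\EE f(X_1^{[s']})-\EE f(X_1^{[s]})\big|\lesssim\int_s^{s'}(1-r)^{-H}\,\EE|b(X_r)-v(X_s)|\,\dd r .
\]
If $s'=1$, the difference is at most $2M\|f\|_1/n$. Summing over $s$ and letting $n\to\infty$ proves \eqref{eq:stab}.

Finally we use the following special case of \cite[Proposition 3.6]{AGRT}: if $H\in(0,1)$ and $\theta$ is adapted and Lipschitz with a deterministic constant, then $\theta_r+B_r$ has a density for every $r>0$. It applies to $\theta=X-B$. Hence $v^j(X_r)\to b(X_r)$ almost surely for each $r>0$, and the right-hand side of \eqref{eq:stab} tends to zero along $v=v^j$.
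\end{proof}

\section{Lower bounds on the weak error}\label{sec:lower}

The proof of Theorem~\ref{thm:lower} uses the fact that the bound \eqref{eq:D} holds for complex drifts.

\begin{lemma}\label{lem:vitali}
Let $b\in\cC^\alpha$, and let $(v^n)$ and $(f^n)$ be bounded sequences in $\cC^\alpha$ and $\cC^\beta$, all real-valued. Suppose that along some subsequence $n^\rho e_n(b+\lambda v^n,f^n)\to0$ for all $\lambda$ in a real neighbourhood of $0$. Then the functions
\[
g_n(\lambda):=n^\rho\,\cD_n(b+\lambda v^n,f^n)
\]
are entire, and converge to zero locally uniformly on $\mathbb C$ along that subsequence.
\end{lemma}

\begin{proof}
Each term of \eqref{eq:U} is a polynomial in $\lambda$. By Proposition~\ref{prop:expansion} and Theorem~\ref{thm:precise}(a), the $g_n$ are entire and locally uniformly bounded. By \eqref{eq:eD}, they tend to zero on a real interval. Vitali's theorem gives the conclusion.
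\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) By translation we may take $x_0=0$. If the claim fails, Lemma~\ref{lem:vitali} applies with $b=0$ to any bounded sequences $(v^n),(f^n)$. Every Taylor coefficient of $g_n$ at $0$ then tends to zero along a subsequence. We choose sequences for which one coefficient has a nonzero limit.

Let $\omega=n^H$ and $F(u)=\exp(-u^{2H}/2)$. Note that $\omega^{1-\gamma}/n=n^{-\rho}$. Since $F$ is strictly decreasing,
\[
\delta_H:=\int_0^\infty F(u)\,\dd u-\sum_{j\geq1}F(j)>0 .
\]
For $0\leq s\leq t$ we have $\var(B^1_s+B^1_t)\geq t^{2H}$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma(s,t):=\EE\big[\cos(\omega B^1_s)\cos(\omega B^1_t)\big]=\tfrac12F(n(t-s))+O(F(nt)).
\end{equation}
The drifts below have frequency $\omega$, so the truncation leaves them unchanged at every level $N\geq n$. We write $y=(y^1,\dots,y^d)$ for a point of $\R^d$.

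\emph{Case $\beta\leq\alpha$.} Take
\[
v^n(y)=\omega^{-\alpha}(\cos\omega y^1,0,\dots,0),\qquad f^n(y)=\omega^{-\beta}\sin\omega y^1 .
\]
Integrating by parts in \eqref{eq:Jm}, the coefficient of $\lambda$ in $U_N(\lambda v^n,f^n)$ is
\[
\frac1N\sum_{0<j<N}\EE\big[v^n(B_{j/N})\cdot\nabla f^n(B_1)\big]=\frac{\omega^{1-\gamma}}N\sum_{0<j<N}\Gamma(j/N,1).
\]
Recall that $\cD_n=U_n-\lim_lU_{2^ln}$, where the limit is locally uniform in $\lambda$. By \eqref{eq:Gamma},
\[
g_n'(0)=\sum_{0<j<n}\Gamma(j/n,1)-n\int_0^1\Gamma(s,1)\,\dd s\ \longrightarrow\ -\frac{\delta_H}2\neq0 .
\]

\emph{Case $\beta>\alpha$ and $d\geq2$.} Here $\gamma=2\alpha$. Take
\[
v^n(y)=\omega^{-\alpha}(\cos\omega y^1,\ \sin\omega y^1,\ 0,\dots,0),\qquad f^n(y)=f(y)=\sin(y^2).
\]
The coefficient of $\lambda^2$ in $U_N(\lambda v^n,f)$ comes from $m=(2)$ and $m=(1,1)$. After integration by parts, every term containing $\nabla^2f$ vanishes, because the second coordinate of $B$ is independent of the first and $\EE\sin(B^2_1)=0$. What is left is
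\[
\frac1{N^2}\sum_{0<j<l<N}\EE\Big[\big((v^n(B_{j/N})\cdot\nabla)v^n\big)(B_{l/N})\cdot\nabla f(B_1)\Big]
=\frac{e^{-1/2}\omega^{1-\gamma}}{N^2}\sum_{0<j<l<N}\Gamma(j/N,l/N).
\]
By \eqref{eq:Gamma} and the rapid decay of $F$,
\[
\frac1{n^2}\sum_{0<j<l<n}\Gamma\Big(\frac jn,\frac ln\Big)=\frac1{2n}\sum_{j\geq1}F(j)+O(n^{-2}),\qquad
\iint_{0<s<t<1}\Gamma(s,t)\,\dd s\,\dd t=\frac1{2n}\int_0^\infty F+O(n^{-2}).
\]
Hence $g_n''(0)\to-e^{-1/2}\delta_H\neq0$. This proves (a).

(b) Each $U_n$ is continuous in $(b,f)$ and in the starting point, and $U_n(b,f)\to\EE f(X_1)$ uniformly on bounded sets. So $e_n$ is continuous on $\cC^\alpha\times\cC^\beta$, and the sets
\[
E_L=\{(b,f):\ |e_n(b,f)|\leq L\eps_nn^{-\rho}\text{ for all }n\},\qquad L=1,2,\dots,
\]
are closed. Suppose that one of them contains a ball centred at $(b_0,f_0)$. By linearity in $f$, we get $n^\rho e_n(b,f)\to0$ uniformly over $b$ near $b_0$ and $\|f\|_\beta\leq1$. For any bounded sequences $(b^n),(f^n)$, we can then apply Lemma~\ref{lem:vitali} with $b=b_0$ and $v^n=b^n-b_0$. Evaluating at $\lambda=1$ and using \eqref{eq:eD} gives $n^\rho e_n(b^n,f^n)\to0$, which contradicts (a). Thus every $E_L$ is nowhere dense.
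\end{proof}

\section{Higher order for gradient and divergence-free drifts}\label{sec:structure}

In this section $\alpha=0$, so that $a=H$ and $b_n=b$. Theorem~\ref{thm:structure} follows from an improvement of \eqref{eq:T1}.

\begin{proposition}\label{prop:cancel}
Let $b$ and $f$ be as in part (a) or (b) of Theorem~\ref{thm:structure}, with $f$ of norm at most one. Then on $\cT_k$, for $k\geq1$ and $0\leq i\leq k$,
\[
|J_k|+\tau_i|\partial_{\tau_i}J_k|\leq C^K\,W\Big(\tau_i^H+\sum_{0\leq l\leq k,\ |l-i|=1}(\tau_i/\tau_l)^\vartheta\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:crude} and Step 3 in the proof of Proposition~\ref{prop:terms}, the left-hand side is always at most $C^KWu_0^H$. This settles the case $i=0$. Below, $\nabla_{x_j}$ is the gradient in the coordinates $(x_1,\dots,x_{k+1})$, so that $\nabla_{x_j}=\nabla_{j-1}-\nabla_j$ for $1\leq j\leq k$.

Suppose that $\operatorname{div}b=0$ and $i\geq1$. Integrating first in $x_i$, we see that $b(x_i)\cdot\nabla_i$ may be replaced by $b(x_i)\cdot\nabla_{i-1}$, both in $J_k$ and in $\partial_{\tau_i}J_k$. By Lemma~\ref{lem:gauss}(a), this gains a factor $C(\tau_i/\tau_{i-1})^H$. Since $1\wedge t^H\leq t^\vartheta$, the claim follows.

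Suppose now that $b$ is as in part (a). If $i=k$, we integrate $\nabla_k$ by parts once. It falls only on $f$, and we gain a factor $\tau_k^H$. It remains to treat $1\leq i\leq k-1$, and we may assume that $\eps:=\tau_i/(\tau_{i-1}\wedge\tau_{i+1})\leq1$. Call a term \emph{negligible} if it is bounded by $C^KW\eps^\vartheta$. By Lemma~\ref{lem:gauss}(a), a term becomes negligible when one derivative in the $i$-th variable is replaced by a derivative in a neighbouring variable, because this gains $\sigma_i/\sigma_{i\pm1}\leq\eps^H$.

\emph{Step 1: reduction.} Write out the scalar products at all positions other than $i$ and $i+1$. Then $J_k$ is a sum of $d^{k-2}$ terms
\begin{equation}\label{eq:I}
I=\sum_{r,s=1}^d\int R\ b^r(x_i)\,b^s(x_{i+1})\ \partial_i^r\,\partial_{i+1}^s\,Lp_\tau\,\dd z .
\end{equation}
Here $\partial^r_j$ is the $r$-th component of $\nabla_j$. The function $R$ depends only on $(x_j)_{j\neq i,i+1}$ and is bounded by $C^K$. The operator $L$ is a product of one partial derivative in each $z_j$ with $j\notin\{0,i,i+1\}$. By \eqref{eq:dtau} and Lemma~\ref{lem:cov}(b), $\tau_i\partial_{\tau_i}J_k$ has the same form up to negligible terms, with $L$ replaced by $H\sigma_i^2\Delta_iL$. We treat both cases together.

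\emph{Step 2: symmetrization.} Introduce the variables $w_{i\pm1}=z_{i\pm1}+z_i/2$, and $w_j=z_j$ for $j\neq i\pm1$. With $y=x_0+w_0+\dots+w_{i-1}$ we have
\[
x_i=y-w_i/2,\qquad x_{i+1}=y+w_i/2,
\]
and the other $x_j$ do not depend on $w_i$. Moreover $\nabla_j=\nabla_{w_j}$ for $j\neq i$, while $\nabla_i=\nabla_{w_i}+\frac12(\nabla_{w_{i-1}}+\nabla_{w_{i+1}})$. Up to negligible terms, we may thus replace $\nabla_i$ by $\nabla_{w_i}$ everywhere in \eqref{eq:I}.

Let $\tilde\Sigma$ be the covariance matrix in the new variables. Since $\sigma_i\leq\sigma_{i\pm1}$, \eqref{eq:LND1} implies $\tilde\Sigma\geq cK^{-2\kappa}\operatorname{diag}(\sigma_j^2)$. By Lemma~\ref{lem:cov}(b), $|\tilde\Sigma_{ij}|\lesssim\eps^\vartheta\sigma_i\sigma_j$ for $j\neq i$. For $\lambda\in[-1,1]$, multiply the off-diagonal entries in row and column $i$ by $\lambda$, and let $p^\lambda$ be the corresponding Gaussian density. The lower bound on the covariance holds for $\lambda=-1$ by the reflection $w_i\mapsto-w_i$, and then for all $\lambda$ by convexity. We have
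\[
\partial_\lambda p^\lambda=\sum_{j\neq i}\tilde\Sigma_{ij}\,\nabla_{w_i}\cdot\nabla_{w_j}p^\lambda .
\]
By Lemma~\ref{lem:gauss}(a), replacing $p^1$ by $p^0$ changes $I$ by a negligible amount. The density $p^0$ is even in $w_i$. We are left with
\[
I'=\sum_{r,s=1}^d\int R\ b^r(x_i)\,b^s(x_{i+1})\ \partial^r_{w_i}Q^s\,\dd w,
\]
where $Q^s=\partial^s_{w_{i+1}}Lp^0$ is even in $w_i$.

\emph{Step 3: cancellation.} We have $\nabla_{x_{i+1}}=\nabla_{w_i}+\frac12(\nabla_{w_{i-1}}-\nabla_{w_{i+1}})$. So $\partial^r_{w_i}$ can be replaced by $\partial^r_{x_{i+1}}$, and conversely, at a negligible cost. The assumption on $b$ means that $\int b^s\partial_r\varphi=\int b^r\partial_s\varphi$ for every Schwartz function $\varphi$. Applying this in the variable $x_{i+1}$, we find that, up to negligible terms,
\[
I'=\sum_{s=1}^d\int R\ \big(b(y-w_i/2)\cdot b(y+w_i/2)\big)\ \partial^s_{w_i}Q^s\,\dd w .
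\]
The integrand is odd in $w_i$, so the integral vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We use the decomposition \eqref{eq:split}. By \eqref{eq:T3} and Lemma~\ref{lem:sum}, $|R_n|\lesssim n^{-1}\phi_n(2H)$. For the main terms, apply Lemma~\ref{lem:sewing} with the weights of Proposition~\ref{prop:cancel}, and then Lemma~\ref{lem:sum}. After summation over $k$,
\[
|U_{2n}(b,f)-U_n(b,f)|\lesssim\frac1n\Big(\phi_n(2H)+\phi_n(1)+\phi_n(1+H-\vartheta)\,\phi_n(H+\vartheta)\Big).
\]
For every $H$, the last product equals $\phi_n(1)\phi_n(2H)$. The right-hand side is therefore $O(n^{-\min\{1,2-2H\}}\log^2n)$. The same bound follows for $\cD_n$ by summing over dyadic refinements. We conclude by the first equality in \eqref{eq:eD}.
\end{proof}

\appendix

\section{Gaussian estimates for fBm}\label{app:fbm}

\begin{proof}[Proof of Lemma~\ref{lem:LND}]
For a step function $g$, the spectral representation of fBm gives $\var(\int g\,\dd B^1)=c_H\|g\|^2_{\dot H^{1/2-H}(\R)}$. For $0<s<1$, the squared $\dot H^s$-norm is a constant multiple of
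\begin{equation}\label{eq:Gagliardo}
\iint_{\R^2}\frac{|g(u)-g(v)|^2}{|u-v|^{1+2s}}\,\dd u\,\dd v .
\end{equation}
Put $I_j=(t_j,t_{j+1}]$, $g=\sum_jA_j\mathbf 1_{I_j}$ and $S=\sum_jA_j^2\sigma_j^2$. Since $B$ is an $(\cF_t)$-fBm, conditioning on $\cF_{t_0}$ amounts to conditioning on $B|_{[0,t_0]}$. The left-hand side of \eqref{eq:LND1} is thus the infimum of $c_H\|g+\tilde g\|^2_{\dot H^{1/2-H}}$ over step functions $\tilde g$ supported in $[0,t_0]$.

Let $H<1/2$. The Sobolev embedding $\dot H^{1/2-H}\subset L^{1/H}$ and H\"older's inequality give
\[
\|g+\tilde g\|^2_{\dot H^{1/2-H}}\gtrsim\|g\|_{L^{1/H}}^2=\Big(\sum_j(|A_j|\sigma_j)^{1/H}\Big)^{2H}\geq K^{2H-1}S,
\]
which is \eqref{eq:LND1}. To obtain \eqref{eq:LND2}, restrict \eqref{eq:Gagliardo} to the rectangles $I_{j-1}\times I_j$, and note that $\iint_{I_{j-1}\times I_j}|u-v|^{2H-2}\,\dd u\,\dd v\gtrsim(\tau_{j-1}\wedge\tau_j)^{2H}$.

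For $H=1/2$, \eqref{eq:LND1} is clear. Let $H>1/2$, and set $\varphi=\sum_j\varphi_j$ with $\varphi_j=A_j\tau_j^{2H-1}\mathbf 1_{I_j}$. For given $u$ and $v$, at most two of the differences $\varphi_j(u)-\varphi_j(v)$ are nonzero. Also $\|\mathbf 1_{I_j}\|^2_{\dot H^{H-1/2}}=C\tau_j^{2-2H}$, which is finite because $H<1$. By \eqref{eq:Gagliardo},
\[
\|\varphi\|^2_{\dot H^{H-1/2}}\leq2\sum_j\|\varphi_j\|^2_{\dot H^{H-1/2}}\lesssim S.
\]
By duality, $S=\int(g+\tilde g)\varphi\lesssim\|g+\tilde g\|_{\dot H^{1/2-H}}\sqrt S$, and \eqref{eq:LND1} follows. For $H\geq1/2$ we have $\kappa=0$, so \eqref{eq:LND2} is a consequence of \eqref{eq:LND1} and $(A_j-A_{j-1})^2\leq2A_j^2+2A_{j-1}^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
We have $\Sigma_{jj}=\tau_j^{2H}$, so the diagonal entries satisfy all the claims. For $j<l$,
\begin{equation}\label{eq:Sigma}
\Sigma_{jl}=H(2H-1)\int_0^{\tau_j}\!\!\int_0^{\tau_l}(\ell+u+v)^{2H-2}\,\dd v\,\dd u,\qquad \ell=\tau_{j+1}+\dots+\tau_{l-1}.
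\end{equation}

(a) If $i\notin[j,l]$, the derivative vanishes. If $i\in\{j,l\}$, then $\tau_i|\partial_{\tau_i}\Sigma_{jl}|\leq|\Sigma_{jl}|$, since the integrand is decreasing. If $j<i<l$, then $\ell\geq\tau_i$ and
\begin{equation}\label{eq:middle}
\tau_i|\partial_{\tau_i}\Sigma_{jl}|\leq\frac{2\tau_i}{\ell}\,|\Sigma_{jl}|.
\end{equation}

(b) Put $\mu=\tau_{i-1}\wedge\tau_{i+1}$. For adjacent increments,
\[
|\Sigma_{i,i+1}|=\tfrac12\big|(\tau_i+\tau_{i+1})^{2H}-\tau_{i+1}^{2H}-\tau_i^{2H}\big|\lesssim\tau_i\tau_{i+1}^{2H-1}+\tau_i^{2H}\leq(\eps^{1-H}+\eps^H)\,\sigma_i\sigma_{i+1}.
\]
For $\Sigma_{il}$ with $l>i+1$ we have $\ell\geq\mu$. The integrand in \eqref{eq:Sigma} is then at most $\mu^{H-1}v^{H-1}$, which gives $|\Sigma_{il}|\lesssim\eps^{1-H}\sigma_i\sigma_l$. The case $l<i$ is symmetric. This proves the first claim.

If $i\in\{j,l\}$, the second claim follows from the first one and (a). If $j<i<l$ and $(j,l)\neq(i-1,i+1)$, it follows from \eqref{eq:middle} and $\ell\geq\mu$. In the remaining case $\ell=\tau_i$, and $\tau_i(\tau_i+u+v)^{2H-3}\leq\tau_i^H(u+v)^{H-2}$. Therefore
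\[
\tau_i|\partial_{\tau_i}\Sigma_{i-1,i+1}|\lesssim\tau_i^H\int_0^\mu\!\!\int_0^\infty(u+v)^{H-2}\,\dd v\,\dd u\lesssim\tau_i^H\mu^H\leq\eps^H\sigma_{i-1}\sigma_{i+1}.\qedhere
\]
\end{proof}

\section{Proof of the sewing and summation lemmas}\label{app:sewing}

\begin{proof}[Proof of Lemma~\ref{lem:sewing}]
Identify $\tau$ with the times $(t_1,\dots,t_k)$. Call $\tau\in\cT_{n,k}$ \emph{separated} if all its gaps are at least $2/n$. Such a configuration has $2^k$ \emph{children} in $\cT_{2n,k}$, obtained by adding $0$ or $1/(2n)$ to each of $t_1,\dots,t_k$. Distinct configurations have disjoint sets of children. The total weight of the children in $\av{J}_{2n}$ equals the weight $n^{-k}$ of the parent in $\av{J}_n$.

Along the segment from a separated $\tau$ to a child $\tau'$, the $j$-th gap changes by at most $1/(2n)\leq\tau_j/4$. Hence
\[
|J(\tau')-J(\tau)|\leq\frac Dn\sum_{i=0}^k\frac{w_i(\tau)}{\tau_i}.
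\]
An element of $\cT_{2n,k}$ whose gaps are all at least $5/(2n)$ is a child of a separated configuration, as one sees by rounding its times down to the coarse grid. So every configuration not yet accounted for, on either grid, has a gap $\tau_i\leq2/n$. For such a configuration, $|J|\leq w_i\leq2w_i/(n\tau_i)$. Adding up these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Every $\tau\in\cT_{n,k}$ has an index $j_*$ with $\tau_{j_*}\geq1/K$. At the cost of a factor $K$, we may fix $j_*$. Then $u_{j_*}=1$, and the factor $\tau_{j_*}^{-r}$ or $\tau_{j_*}^{-s}$, if present, is at most $K$. The other $k$ gaps determine $\tau$. We insert the factor $e^K\prod_{j\neq j_*}e^{-K\tau_j}\geq1$, and sum over these $k$ gaps independently in $\{1/n,\dots,1\}$, each with weight $1/n$.

Since $u_j\geq\tau_j$, the indices $i$ and $l$ contribute at most $\phi_n(a+r)$ and $\phi_n(a+s)$. Both numbers are at least one, so we may include them even if $j_*\in\{i,l\}$. At least $K-3$ indices remain. By monotonicity and $a<1$, each of them contributes at most
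\[
\int_0^\infty(1\wedge Kt)^{-a}e^{-Kt}\,\dd t=\frac CK .
\]
The total is at most $C^KK^{\chi K}K^{5-K}\phi_n(a+r)\phi_n(a+s)$, as claimed. If the gaps add up to $L$ and $r=s=0$, we choose $j_*$ with $\tau_{j_*}\geq L/K$. Then $u_{j_*}^{-a}\leq L^{-a}$, and the rest of the argument is unchanged.
\end{proof}

\end{document}
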